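\documentclass[10pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ai}{a_{\rm in}}
\newcommand{\ao}{a_{\rm out}}

\title{Stable Droplet Lattices in Two-Component\\
Mass-Conserving Reaction-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-component mass-conserving reaction-diffusion systems are widely expected to coarsen until a single domain remains, whatever the kinetics. This is shown to be false in every dimension $n\ge2$ and for all unequal diffusion coefficients. For an open set of kinetics, which contains mass-action polynomials, a periodic lattice of droplets is constructed that is diffusively spectrally stable on $\R^n$ and nonlinearly stable on arbitrarily large tori and boxes. Moreover, an attachment--detachment kinetics with positive rates is found for which every large square torus carries a stable state with many peaks. The droplets consist of concentric transition layers, and their stability is derived from an explicit singular limit equation.
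\end{abstract}

\section{Introduction}

Many models of cell polarity describe one protein that switches between a slowly and a rapidly diffusing state. They lead to the system
\begin{equation}\label{sys}
u_t=d\Delta u+f(u,v),\qquad v_t=D\Delta v-f(u,v),\qquad 0<d<D,
\end{equation}
which we pose on $\R^n$, on a flat torus, or in a box with the Neumann condition. In the last two cases the mass $\int(u+v)\,dx$ is conserved. For bistable $f$ this is the wave-pinning model of Mori, Jilkine and Edelstein-Keshet \cite{MJE}. On an interval with $d\ll D$, Kuwamura, Teramoto and Ikeda \cite{KTI} constructed stationary solutions with one transition layer. Ikeda and Kuwamura \cite{IK} proved that their stability is decided by the sign of $\int f_v\,du$ across the layer. Radial layers in a ball were constructed by He, Liu and Ye \cite{HLY}.

The central role of the single layer rests on the expectation that no richer pattern can last. Ishihara, Otsuji and Mochizuki \cite{IOM} observed that patterns of \eqref{sys} coarsen to one peak, and rigorous results of this kind exist for special kinetics with a Lyapunov function \cite{MO}. By asymptotic arguments for peaks and mesas, Brauns, Weyer, Halatek, Yoon and Frey \cite{BWHYF,WBF} concluded that coarsening in \eqref{sys} is generically uninterrupted, independently of the form of $f$. Stable patterns of finite wavelength have accordingly been sought by breaking the conservation law or by adding a third species; see \cite{TNWF} for a recent account.

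The aim of this paper is to show that neither modification is necessary when $n\ge2$.

We call a stationary solution on a torus \emph{stable} if every solution that has the same mass and starts sufficiently close in the supremum norm stays close and converges exponentially to a translate of it. In a box we require convergence to the solution itself. A periodic stationary solution on $\R^n$ is \emph{diffusively stable} if two conditions hold. First, for some $c>0$ and every $\theta$ in the Brillouin zone, the spectrum of the linearization at Bloch wave vector $\theta$ lies in $\{\re\lambda\le-c|\theta|^2\}$. Second, for $\theta=0$ the only eigenvalue on the imaginary axis is $0$, and it is semisimple of multiplicity $n+1$. This multiplicity accounts for the translations and the mass.

Let $\LL$ be the triangular lattice generated by $(1,0)$ and $(1/2,\sqrt3/2)$ if $n=2$, and let
\begin{equation}\label{lat}
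\LL=2^{-1/2}\{j\in\Z^n:\ j_1+\dots+j_n\text{ is even}\}\quad\text{if }n\ge3 .
\end{equation}
For $n=3$ this is the face-centered cubic lattice. Our main results are as follows.

\begin{theo}\label{main}
Let $n\ge2$ and $0<d<D$. There is a smooth $f$ such that, for every sufficiently large $\ell$, the system \eqref{sys} has a positive nonconstant $\ell\LL$-periodic stationary solution, with one droplet in each period cell, and with the following properties.
\begin{enumerate}
\item[(i)] It is diffusively stable on $\R^n$.
\item[(ii)] It is stable on $\R^n/\ell\LL'$ for every sublattice $\LL'\subset\LL$ of finite index, and in every box $\prod_i(0,S_i)$ with $S_ie_i\in\ell\LL$.
\item[(iii)] For fixed $\ell$, a nearby solution satisfying {\rm(i)} and {\rm(ii)} exists for every smooth kinetics that is $C^1$-close to $f$ near the range of the solution. In particular, it exists for some mass-action kinetics $uvP(u,v)$, where $P$ is a polynomial.
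\end{enumerate}
\end{theo}

Thus one fixed system has stable states with a fixed positive density of droplets on arbitrarily large domains. In Theorem \ref{main}, $f_v$ takes both signs. Coarsening can also remain incomplete in the standard attachment--detachment class \cite{WBF}, where $f_v>0$.

\begin{theo}\label{main2}
Let $n=2$ and $0<d<D$. There are smooth positive functions $a$ and $e$ such that \eqref{sys} with $f=a(u)v-e(u)u$ has, on every square torus of sufficiently large side $S$, a stable positive stationary solution with at least $S^{1/4}$ separated peaks.
\end{theo}

\begin{remark}
The kinetics are constructed for the purpose and have three stable plateaus, so they are not those of \cite{MJE,IK}. The stability statements are local, and on $\R^n$ they are spectral only. In Theorem \ref{main2} the density of peaks tends to zero. We do not know whether a diffusively stable planar lattice exists when $f_v>0$.
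\end{remark}

Coarsening has two causes: droplets compete for mass, and they attract each other and merge. Pogan and Scheel proved the instability of spikes coupled to a conservation law, on the line \cite{PS1} and, under further hypotheses, in the radial case \cite{PS2}. The underlying mechanism is one of parity: an odd number of positive eigenvalues of an associated scalar operator forces a real unstable eigenvalue of the system. We build droplets for which, in the singular limit, that operator has \emph{two} positive radial eigenvalues. The coupling to the conserved field can remove both, and this stops the competition for mass. For Theorem \ref{main}, the same coupling gives the droplet a negative mobility without destabilizing it, so that attraction acts as repulsion. For Theorem \ref{main2}, we use the repulsion between peaks and troughs.

The analysis of one droplet follows the idea of the singular limit eigenvalue problem of Nishiura and Fujii \cite{NF}, which was applied to \eqref{sys} in \cite{KTI}. The reduction to translation modes is in the spirit of the theory of waves with long period \cite{SS}. Here it must be uniform up to $\theta=0$, where it interacts with the conservation law.

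Section \ref{S2} constructs the droplets and their lattices. Section \ref{S3} proves the spectral stability of one droplet. Section \ref{S4} locates the spectrum of the lattices and completes the proofs of both theorems. The perturbation lemma behind Theorem \ref{main}(iii) is proved in the appendix.

\section{Existence of droplet solutions}\label{S2}

After rescaling $x$ we have $d=1<D$. A translation of the $(u,v)$-plane preserves the form of \eqref{sys}, so we ignore positivity until Section \ref{S4.3}. We take
\begin{equation}\label{f}
f(u,v)=g(u)+b(u)w,\qquad w:=\frac{u+Dv}{D-1}.
\end{equation}
Then \eqref{sys} becomes $u_t=\Delta u+g(u)+b(u)w$, $(u+w)_t=D\Delta w$. Every solution of
\begin{equation}\label{stat}
\Delta u+g(u)=0
\end{equation}
gives a stationary solution with $w=0$. Its linearized eigenvalue problem is
\begin{equation}\label{ev}
\lambda p=Lp+b(u)q,\qquad \lambda(p+q)=D\Delta q,\qquad L:=\Delta+g'(u).
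\end{equation}
The function $b$ does not enter \eqref{stat}, and we use it to control stability.

Let $K(r)$ be the fundamental solution of $1-\Delta$, and let $I(r)$ be a positive entire radial solution of $\Delta I=I$. They are asymptotic to multiples of $r^{-(n-1)/2}e^{-r}$ and $r^{-(n-1)/2}e^{r}$ with relative error $O(1/r)$, and these asymptotics may be differentiated. The positive constants $C,c$ do not depend on the large parameter in use. This parameter is $R$ in Sections \ref{S2.1} and \ref{S3}, and $\ell$ in Sections \ref{S2.2} and \ref{S4}.

\subsection{Droplets with concentric transition layers}\label{S2.1}

A \emph{front} is a smooth function on $\R$, with nowhere vanishing derivative, that differs from its limits at $\pm\infty$ by constant multiples of $e^{-|z|}$ for large $|z|$. Fix a front $\Phi_3$ with left tail $1-e^z$ and right tail $e^{-z}$, and put $\sigma=\int(\Phi_3')^2dz$. We need two types of droplet.

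\smallskip\noindent
\textbf{Type A.} Put $\varsigma=1$ and $u_c=-3$. The front $\Phi_1$ goes from $-3$ to $0$, has right tail $-e^{-z}$, and satisfies $\int(\Phi_1')^2=\sigma$. Put $\Phi_2(z)=\Phi_3(-z)$.

\smallskip\noindent
\textbf{Type B.} Put $\varsigma=-1$ and $u_c=9$. The front $\Phi_1$ goes from $9$ to $1$, has right tail $1+e^{-z}$, and satisfies $\int(\Phi_1')^2=2\sigma$. The index $i=2$ is omitted.

\smallskip
Such $\Phi_1$ exist. The integral can be made small or large by stretching or compressing the middle part, intermediate values are attained by convex combinations, and a translation normalizes the tail. For both types, the \emph{inner} fronts $\Phi_i$, $i<3$, lead from $u_c$ to $1$, and their integrals $\int(\Phi_i')^2$ add up to $2\sigma$. Choose $Z$ so that all tail formulas hold for $|z|\ge Z$. For large $R$ put
\begin{equation}\label{par}
k=-\frac n{u_c},\qquad \eta=\frac{2\sqrt{\sigma|k|}}R,\qquad
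Y(r)=\frac12\Big(\frac{I(r)}{I'(R)}-\varsigma\frac{K(r)}{K'(R)}\Big).
\end{equation}
Note that $\varsigma k>0$. For $r-R=O(\log R)$, the two terms of $Y$ and their derivatives agree with those of $\frac12(e^{r-R}+\varsigma e^{R-r})$ up to factors $1+o(1)$. Put $r_3=R+\log(2/\eta)$. Put $r_2=R-\log(2/\eta)$ for type A, and $r_1=R-\log(2/\eta)$ for type B.

\begin{lemma}\label{profile}
For large $R$ there are a smooth function $g$, a radial solution $U$ of \eqref{stat}, and for type A a radius $r_1=R-O(\log R)$ with $r_2-r_1\to\infty$, such that the following hold with $J=\bigcup_i[r_i-Z-2,\,r_i+Z+2]$.
\begin{enumerate}
\item[(i)] As $R\to\infty$, $g$ converges in $C^\infty_{\rm loc}$ and $U(r_i+\cdot)\to\Phi_i$ in $C^\infty_{\rm loc}$. Moreover, $U'(r)\ne0$ for $r\neq0,R$.
\item[(ii)] $g(u)=-u$ near $u=0$, and $g'(U)=-1$ outside $J$. Also $U-u_c$ is a multiple of $I$ to the left of $J$, and $U=c_0K$ with $c_0>0$ to the right of $J$.
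\item[(iii)] $U=1-\eta Y$ between the two intervals of $J$ adjacent to $R$.
\item[(iv)] For type A, $(U')^2\ge c/R$ on $[r_1,r_2]$. For type B, $g$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
We prescribe $U$ on intervals where it is monotone and define $g$ by $g(U)=-\Delta U$. In the variable $z=r-r_3$, the functions $1-\eta Y$ and $K(r)/K(r_3)$ converge in $C^\infty_{\rm loc}$ to the two tails of $\Phi_3$. We glue them to $\Phi_3$ by fixed cut-offs on $Z\le|z|\le Z+1$. This gives a decreasing $U$ on $[R,\infty)$. The resulting $g$ equals $-u$ near $0$ and $1-u$ near $1$, and it converges on $[0,1]$.

For type B, we glue $\Phi_1(r-r_1)$ in the same way to $1-\eta Y$ on its right, and to $u_c+{\rm const}\cdot I(r)$ on its left. We continue $g$ by $u_c-u$ above $U(0)$ and extend it as an odd function.

For type A, $U'(R)=0$, and the values in $(0,1)$ must be traversed a second time. Put $g=1-u$ for $u\ge1$ and, provisionally, $g=-u$ for $u\le0$. Continue $U$ to $r<R$ by solving \eqref{stat}. Then $U=1-\eta Y$ for $r_2+Z+2\le r\le R$, and $U(r_2+\cdot)\to\Phi_2$ by continuous dependence. To the left of $r_2-Z-2$ we have $g(U)=-U$, and the energy identity gives
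\[
(U')^2-U^2=2(n-1)\int_r^\infty\frac{U'(s)^2}{s}\,ds\ge\frac cR .
\]
Hence, as $r$ decreases, $U$ decreases and reaches $-e^{-Z-1}$ within a distance $O(\log R)$. Call this point $r_1+Z+1$. By Gronwall's inequality, $(U')^2-U^2\to0$ there, so $U(r_1+z)\to-e^{-z}$. For $z\le Z+1$ we now replace $U$ by gluing it to $\Phi_1(z)$, and then to $u_c+{\rm const}\cdot I(r)$. This redefines $g$ only for $u\le-e^{-Z-1}$, and we continue it by $u_c-u$ below $U(0)$. All the assertions follow.
\end{proof}

Next we choose $b=\gamma\sigma R^{-1}b_0$, where $\gamma>0$ will be fixed in Section \ref{S3.3}. The smooth function $b_0$ is independent of $R$ and satisfies
\begin{equation}\label{b0}
\int_0^1b_0\,du=1,\qquad\int_{u_c}^1b_0\,du=0 .
\end{equation}
For type A we take it supported in $\Phi_1((-Z,Z))\cup\Phi_3((-Z,Z))$. For type B we take it even, nonnegative, and supported in $\pm\Phi_3((-Z,Z))$. In both cases $b(U)$ is supported in $J$.

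With $\mathcal B(u)=\int_0^ub$, we define the \emph{mobility coefficient} of the droplet by
\begin{equation}\label{M}
M=\frac1n\int_{\R^n}\Big(|\nabla U|^2+\frac1D\,U\mathcal B(U)\Big)dx .
\end{equation}
For type B, $M>0$ because $b\ge0$. For type A, $\mathcal B(-3)=\gamma\sigma/R$, and $U$ is close to $-3$ on most of the ball of radius $R$. Therefore
\begin{equation}\label{MA}
nM=3\sigma|\mathbb S^{n-1}|R^{n-1}\Big(1-\frac\gamma{nD}+o(1)\Big)\qquad\text{for type A}.
\end{equation}

\subsection{Periodic arrays of droplets}\label{S2.2}

Fix $\gamma$ and $R$ as in Theorem \ref{spot} below, whose proof does not use this subsection. We consider two settings.
\begin{enumerate}
\item[(A)] The droplet has type A, $\LL$ is the lattice of Theorem \ref{main}, and $\chi\equiv1$.
\item[(B)] The droplet has type B, $n=2$, $\LL=\Z^2$, and $\chi(j)=(-1)^{j_1+j_2}$.
\end{enumerate}
In both settings the shortest nonzero vectors of $\LL$ have length $1$ and generate $\LL$. Put $h(u)=g(u)+u$ and $\Psi=K(\ell)$. Choose $\delta_0>0$ so that $h$ and $b$ vanish on $[-\delta_0,\delta_0]$. Choose a ball $B$ centered at $0$ such that $|U|<\delta_0/2$ outside a smaller ball.

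\begin{prop}\label{array}
For large $\ell$, \eqref{stat} has a solution $u$, even in each variable, of the form
\begin{equation}\label{fix}
u=\sum_{j\in\LL}\chi(j)\,(K*H)(\cdot-\ell j),\qquad H=1_Bh(u)\in C_c^\infty(B).
\end{equation}
It satisfies $u-U=O(\Psi)$ in $C^m(\overline B)$ for every $m$, and $|u|<\delta_0$ outside the balls $B+\ell j$.
\end{prop}

\begin{proof}
Regard \eqref{fix} as an equation for continuous functions on $\overline B$ that are even in each variable. The terms with $j\ne0$, and their derivatives with respect to $u$, add up to $O(\Psi)$. Without these terms $U$ is a solution, and the linearization is $y\mapsto y-K*(1_Bh'(U)y)$. This is a compact perturbation of the identity. An element of its kernel extends to a decaying even solution of $\Delta y+g'(U)y=0$, so it vanishes by Theorem \ref{spot}(ii).

The implicit function theorem gives a solution with $u-U=O(\Psi)$, and elliptic regularity gives the higher estimates. Formula \eqref{fix} extends $u$ to $\R^n$, with $u(x+\ell j)=\chi(j)u(x)$ and $u=\sum_j\chi(j)U(\cdot-\ell j)+O(\Psi)$. Thus $|u|<\delta_0$ outside the balls. Since $h$ is odd in setting (B), we obtain $u-\Delta u=h(u)$ everywhere.
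\end{proof}

\section{Stability analysis of a single droplet}\label{S3}

In this section $L=\Delta+g'(U)$ on $\R^n$. We prove the following result.

\begin{theo}\label{spot}
For either type, fix $\gamma$ sufficiently large and then $R$ sufficiently large. Then:
\begin{enumerate}
\item[(i)] the problem \eqref{ev} at $U$ has no nontrivial $L^2$ solution with $\re\lambda\ge0$ and $\lambda\ne0$;
\item[(ii)] $\ker L$ is spanned by $\partial_1U,\dots,\partial_nU$;
\item[(iii)] $M<0$ for type A, and $M>0$ for type B.
\end{enumerate}
\end{theo}

We expand in spherical harmonics of degree $m$ and put
\[
\nu=m(m+n-2),\qquad \Delta_m=\partial_r^2+\frac{n-1}r\partial_r-\frac\nu{r^2},\qquad L_m=\Delta_m+g'(U).
\]
Norms and inner products are those of $L^2(r^{n-1}dr)$. The kernel of $L_1$ is spanned by $U'$, since the solutions regular at $0$ form a line. Suppose that (i) or (ii) fails along a sequence $R\to\infty$. Then there are nontrivial solutions of
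\begin{equation}\label{rad}
\lambda p=L_mp+b(U)q,\qquad q=-\lambda(\lambda-D\Delta_m)^{-1}p,\qquad\re\lambda\ge0,\quad(\lambda,m)\ne(0,1),
\end{equation}
where $q=0$ if $\lambda=0$. We derive a contradiction in three steps.

\subsection{A priori bounds for $\lambda$ and $m$}

\begin{lemma}\label{upper}
We have $L_0\le CR^{-2}$ in the sense of quadratic forms.
\end{lemma}

\begin{proof}
Put $\psi=\min\{I'/I'(R),\,K'/K'(R)\}>0$. Then $\Delta_1\psi=\psi$ for $r\ne R$, and $\psi'$ jumps by $-2+o(1)$ at $R$. The function $|U'|$ lies in the kernel of $L_1$ for $r\neq R$, and its derivative jumps at $R$ by at most $(2+o(1))\eta$. Hence $\zeta=|U'|+2\eta\psi$ satisfies, in the sense of distributions,
\[
L_1\zeta\le2\eta\,(g'(U)+1)\psi\le C\eta^2\zeta .
\]
The last inequality holds because $g'(U)+1$ is supported in $J$, where $\psi\le C\eta$ and $\zeta\ge c$. Writing $y=\zeta\cdot(y/\zeta)$ and integrating by parts, we get $\langle L_1y,y\rangle\le C\eta^2\|y\|^2$ for $y$ vanishing near $0$.

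Consequently $L_0=L_1+(n-1)r^{-2}\le CR^{-2}$ on functions supported in $\{r\ge R/3\}$. On functions supported in $\{r\le2R/3\}$ we have $L_0=\Delta_0-1\le0$. A partition of unity $\chi_1^2+\chi_2^2=1$ with $|\chi_i'|\le C/R$ combines the two bounds with an error $CR^{-2}$.
\end{proof}

\begin{lemma}\label{apriori}
Solutions of \eqref{rad} satisfy $|\lambda|\le CR^{-2}$ and $m\le C$. They can be normalized by $\max_J|p|=1$, and then
\begin{equation}\label{decay}
|p(r)|+|U'(r)|\le Ce^{-\dist(r,J)/2},\qquad\max_J|q|\le C|\lambda|^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\re\lambda\ge0$, we have $\|q\|\le\|p\|$. Testing the first equation with $p$ gives $|\operatorname{Im}\lambda|\le C/R$ and
\[
(\re\lambda+\tfrac12)\|p\|^2+\nu\|p/r\|^2\le C\int_J|p|^2r^{n-1}dr .
\]
Hence $p\not\equiv0$ on $J$, and $|\lambda|+\nu R^{-2}\le C$. Outside $J$, both $|p|$ and $|U'|$ are subsolutions of $\Delta y=y$. Comparison with $I$ and $K$ gives the first bound in \eqref{decay}.

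Testing the equation for $q$ with $q$ gives
\[
|\lambda|\,\|q\|^2+D\|q'\|^2\le\sqrt2\,|\lambda|\,|\langle p,q\rangle| .
\]
Put $s_q=\sup r^{(n-1)/2}|q|$. Then
\[
s_q^2\le2\|q\|\,\|q'\|\le C|\lambda|^{1/2}s_q\int_0^\infty|p|\,r^{(n-1)/2}dr ,
\]
which proves the second bound in \eqref{decay}.

The equation for $p$ now bounds $p'$ near $J$. Thus $\int_J|p|^2dr\ge c$ and $\|p\|^2\asymp R^{n-1}$. By Lemma \ref{upper}, the real number $CR^{-2}\|p\|^2-\langle L_mp,p\rangle$ is at least $c\nu R^{n-3}$. Testing with $p$ once more, we obtain
\[
|\lambda|+\nu R^{-2}\le CR^{-2}+CR^{-1}|\lambda|^{1/2}.
\]
This proves the lemma.
\end{proof}

\subsection{Derivation of the singular limit equation}

Passing to a subsequence, we may assume that $m$ is fixed and $R^2\lambda\to\Lambda$, with $\re\Lambda\ge0$. We may also assume that each $p(r_i+\cdot)$ converges in $C^1_{\rm loc}$. The limit is a bounded solution of the equation linearized at the front $\Phi_i$, hence a multiple $a_i\Phi_i'$. Not all the $a_i$ vanish. Put
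\[
\omega=\nu-(n-1),\qquad s=\Lambda+\omega,\qquad W=r^{n-1}(p'U'-pU'').
\]
Since $L_1U'=0$, we have
\begin{equation}\label{W}
W'=r^{n-1}U'\{(\lambda+\omega r^{-2})p-b(U)q\},\qquad W(0)=W(\infty)=0 .
\end{equation}
By Lemma \ref{apriori}, $|W|\le CR^{n-3}$. Near $r=0$ we use here that $U'(r)/r$ is exponentially small in $R$.

For type A, the identity $(p/U')'=W/(r^{n-1}(U')^2)$ and Lemma \ref{profile}(iv) show that $p/U'$ changes by $O(R^{-1}\log R)$ on $[r_1,r_2]$. Hence $a_1=a_2$. For both types we can therefore write $\ai$ for the coefficient of the inner fronts and $\ao=a_3$.

\emph{The value $W(R)$.} Between the two intervals of $J$ adjacent to $R$, we have $\Delta_mp=(1+\lambda)p$. This modified Bessel equation has solutions $y_\pm$ for which $y_\pm$ and $\pm y_\pm'$ are $(1+o(1))e^{\pm(r-R)}$ there. The values of $p$ at the two end points give
\[
p=\frac\eta2\big\{(\varsigma\ai+o(1))\,y_--(\ao+o(1))\,y_+\big\}.
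\]
By Lemma \ref{profile}(iii), $U'(R)=-\eta(1-\varsigma)/2$ and $U''(R)=-\eta(1+\varsigma+o(1))/2$. Hence
\begin{equation}\label{WR}
R^{3-n}W(R)=\tfrac12\varsigma\eta^2R^2(\ai-\ao)+o(1)\longrightarrow2\sigma k(\ai-\ao).
\end{equation}

\emph{The limit of $q$.} By \eqref{decay},
\[
\int_0^\infty p\,dr\longrightarrow\rho:=(1-u_c)\ai-\ao .
\]
In the variable $\hat r=r/R$, the function $Rq$ solves $(R^2\lambda-D\Delta_m)(Rq)=-R^2\lambda\cdot Rp(R\hat r)$. Moreover, $Rp(R\hat r)$ converges to $\rho$ times the Dirac mass at $\hat r=1$, with exponentially small tails.

The Green function of $\Lambda-D\Delta_m$ is a product of modified Bessel functions. It is continuous in $\Lambda$ on $\{\re\Lambda\ge0\}\setminus\{0\}$, and also at $\Lambda=0$ if $m\ge1$. By the Hankel transform, its value at $(1,1)$ is
\begin{equation}\label{Gam}
\Gamma_m(\Lambda)=\int_0^\infty\frac{J_{m+n/2-1}(\xi)^2\,\xi}{\Lambda+D\xi^2}\,d\xi ,
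\end{equation}
where $J_\alpha$ is the Bessel function. Therefore $Rq\to-\Lambda\Gamma_m(\Lambda)\rho$ uniformly on $J$. If $\Lambda=0$, the product is read as $0$, in accordance with \eqref{decay}. For $m=1$ we have more precisely $q/(R\lambda)\to-\Gamma_1(\Lambda)\rho$, even if $\Lambda=0$.

\emph{The limit system.} Integrate \eqref{W} over $(0,R)$ and over $(R,\infty)$, and multiply by $R^{3-n}/\sigma$. By \eqref{b0}, the integrals of $b_0(U)U'$ over these intervals tend to $0$ and $-1$, respectively. With \eqref{WR} we obtain
\begin{equation}\label{two}
s\,\ai=k(\ai-\ao),\qquad s\,\ao-\gamma\Lambda\Gamma_m(\Lambda)\rho=2k(\ao-\ai).
\end{equation}
If $m=1$, then $\omega=0$ and $\lambda\ne0$. Integrating \eqref{W} over $(0,\infty)$ and dividing by $\sigma\lambda R^{n-1}$, we then also get
\begin{equation}\label{one}
2\ai+\ao-\gamma\Gamma_1(\Lambda)\rho=0 .
\end{equation}
By the first equation of \eqref{two}, we may scale the coefficients so that $(\ai,\ao)=(-k,\,s-k)$. Then $\rho=-(s+n)$, because $u_ck=-n$. The remaining equations give the \emph{singular limit equation}
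\begin{equation}\label{slep}
\begin{cases}
s(s-3k)+\gamma\Lambda\Gamma_m(\Lambda)(s+n)=0,&m\ne1,\\[2pt]
s-3k+\gamma\Gamma_1(\Lambda)(s+n)=0,&m=1 .
\end{cases}
\end{equation}

\subsection{Roots of the singular limit equation}\label{S3.3}

By \eqref{Gam}, for $\re\Lambda\ge0$,
\[
\re\Gamma_m(\Lambda)\ge\int_0^\infty\frac{D\xi^3J_{m+n/2-1}(\xi)^2}{(|\Lambda|+D\xi^2)^2}\,d\xi>0 .
\]
We can therefore fix $\gamma>nD$ such that
\begin{equation}\label{gam}
\gamma\re\Gamma_m(\Lambda)>2n^2\qquad\text{for }m=0,1,\quad\re\Lambda\ge0,\quad|\Lambda|\le2n^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{spot}]
Part (iii) follows from \eqref{M}, \eqref{MA} and $\gamma>nD$. For (i) and (ii), it remains to show that \eqref{slep} has no root with $\re\Lambda\ge0$.

We have $3k=n$ for type A and $3k=-n/3$ for type B. In both cases $1-n<3k<n+1$. Since $\omega=1-n$ for $m=0$ and $\omega\ge n+1$ for $m\ge2$, it follows that
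\[
\omega(\omega-3k)>0\qquad(m\ne1).
\]
Thus $\Lambda=0$ is not a root when $m\ne1$. In all other cases, use $s+n=\Lambda+\nu+1$ and partial fractions to write \eqref{slep} as
\begin{equation}\label{pf}
1+\frac{\omega(\omega-3k)}{(\nu+1)\Lambda}-\frac{n(n+3k)}{(\nu+1)(\Lambda+\nu+1)}+\gamma\Gamma_m(\Lambda)=0 ,
\end{equation}
where the second term is absent for $m=1$.

The second term has nonnegative real part, and the fourth has positive real part. The modulus of the third is at most $2n^2/\{(\nu+1)|\Lambda+\nu+1|\}$. This is less than $1$ if $m\ge2$, since then $\nu\ge2n$. It is also less than $1$ if $|\Lambda|>2n^2$. In the remaining cases it is at most $2n^2$, and \eqref{gam} applies. Hence the left side of \eqref{pf} has positive real part, which is the desired contradiction.
\end{proof}

\section{Stability analysis of the droplet lattices}\label{S4}

Let $u$ be the solution of Proposition \ref{array}, and let $L=\Delta+g'(u)$. In both settings $g'(u)$ and $b(u)$ are $\ell\LL$-periodic. We consider \eqref{ev} for Bloch functions,
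\[
y(x+\ell j)=e^{i\vartheta\cdot j}y(x)\quad(j\in\LL),\qquad\vartheta=\ell\theta ,
\]
with $\theta$ in the Brillouin zone. Norms and inner products are those of $L^2(Q)$, where $Q$ is the Voronoi cell of $\ell\LL$.

The frequencies of such functions form the set $\Xi=\theta+2\pi\ell^{-1}\LL^*$, on which $|\xi|\ge|\theta|$. With $\hat y(\xi)=\int_Qe^{-i\xi\cdot x}y\,dx$ we have $\|y\|^2=|Q|^{-1}\sum_\Xi|\hat y(\xi)|^2$. Put
\[
\delta=\max_{j\in\LL,\,|j|=1}|e^{i\vartheta\cdot j}-\chi(j)|,\qquad\tau=\Psi\delta .
\]
Then $|e^{i\vartheta\cdot j}-\chi(j)|\le C|j|\delta$ for all $j\in\LL$.

In setting (A) every $\vartheta$ is called \emph{admissible}, and $\delta\asymp|\vartheta|$. In setting (B), $\vartheta$ is \emph{admissible} if $e^{i\vartheta_1}$ and $e^{i\vartheta_2}$ are $N$-th roots of unity for some $N\le\ell^{1/3}$, and either both or neither of them equals $-1$. In that setting $\delta\ne0$ implies $1+\cos\vartheta_i\ge c\ell^{-2/3}$ for $i=1,2$, and nonzero frequencies satisfy $|\xi|\ge c\ell^{-4/3}$. Hence, in both settings and for admissible $\vartheta$,
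\begin{equation}\label{adm}
\delta\ne0\ \Rightarrow\ \delta\ge c|\theta|,\qquad\qquad\delta\le C\ell^2|\xi|\quad(\xi\in\Xi\setminus\{0\}).
\end{equation}

\subsection{Construction of the translation modes}

For $X\in\mathbb C^n$ write $\partial_X=X\cdot\nabla$, and define the Bloch function
\[
\phi_X=\sum_{j\in\LL}e^{i\vartheta\cdot j}(K*\partial_XH)(\cdot-\ell j).
\]
If $\delta=0$, then $\phi_X=\partial_Xu$. As $\ell\to\infty$, $1_Q\phi_X-\partial_XU\to0$ in $L^2(\R^n)$, uniformly in $\vartheta$ and $|X|=1$.

\begin{lemma}\label{modes}
Let $\ell$ be large, $\vartheta$ admissible, $|X|=1$ and $\phi=\phi_X$. Then:
\begin{enumerate}
\item[(i)] $\|L\phi\|\le C\tau$;
\item[(ii)] the real number $E=\langle L\phi,\phi\rangle$ satisfies $E/M\le-c\,\ell^{-2/3}\Psi\delta^2$;
\item[(iii)] $|\hat\phi(\xi)|+|\widehat{b(u)\phi}(\xi)|\le C|\xi|(1+|\xi|)^{-n-2}$ on $\Xi$;
\item[(iv)] $\|y\|\le C\|Ly\|$ for every Bloch function $y$ orthogonal to all the $\phi_X$.
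\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put
\[
\varphi=\phi-\partial_Xu=\sum_{j\ne0}(e^{i\vartheta\cdot j}-\chi(j))(K*\partial_XH)(\cdot-\ell j).
\]
Then $|\varphi|\le C\tau$ on $B$. In $Q$ we have $(1-\Delta)\phi=\partial_XH=h'(u)\partial_Xu$. Hence $L\phi=h'(u)\varphi$, which is supported in $B$.

(ii) It follows that $E=\langle\varphi,\partial_XH\rangle+O(\tau^2)$. With the even function $\Pi=K*H*H$, integration by parts gives
\[
\langle\varphi,\partial_XH\rangle=\sum_{j\ne0}(\chi(j)-\cos\vartheta\cdot j)\,\partial_X\partial_{\bar X}\Pi(\ell j).
\]
Note that $|\chi(j)-\cos\vartheta\cdot j|=\frac12|e^{i\vartheta\cdot j}-\chi(j)|^2\le C|j|^2\delta^2$.

We have $H=h(U)+O(\Psi)$. Since $K*h(U)=U=c_0K$ far from the origin, we also have $K*h(U)*h(U)=c_0^2K$ there. Thus $\nabla^2\Pi(\ell j)=c_0^2\Psi(j\otimes j+O(1/\ell))$ for $|j|=1$, and the longer vectors contribute exponentially less. Therefore
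\begin{equation}\label{E}
E=c_0^2\Psi\Big\{\sum_{|j|=1}(\chi(j)-\cos\vartheta\cdot j)\,|X\cdot j|^2+O(\delta^2/\ell)\Big\}.
\end{equation}
In setting (B) the sum equals $-2\sum_i(1+\cos\vartheta_i)|X_i|^2\le-c\ell^{-2/3}\delta^2$, and $M>0$.

In setting (A) we have $M<0$, and we claim that the sum is at least $c\delta^2$. Call the unit vectors of $\LL$ roots. For each root $j$, the roots $j'$ with $j\cdot j'=1/2$ span $\R^n$, and $j-j'$ is again a root. This is clear for $n=2$. For $n\ge3$ and $j$ parallel to $e_1+e_2$, these $j'$ are parallel to $e_1\pm e_i$ and $e_2\pm e_i$ with $i\ge3$, and the other roots are equivalent by symmetry.

Hence every root with $X\cdot j=0$ is the sum of two roots on which $X$ does not vanish. So some root with $X\cdot j\ne0$ satisfies $|e^{i\vartheta\cdot j}-1|\ge\delta/2$. Near each unit vector $X$, the finitely many nonzero numbers $|X\cdot j|$ stay bounded below. Compactness of the unit sphere proves the claim.

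(iii) We have $\hat\phi(\xi)=iX\cdot\xi\,\hat H(\xi)/(1+|\xi|^2)$. In $Q$, the functions $H$ and $b(u)\phi$ are supported in $B$ and uniformly smooth. It therefore suffices to show that $|\int_Bb(u)\phi|\le C|\theta|$. This integral vanishes for $\vartheta=0$, because $\phi$ is then odd. Its gradient in $\theta$ is $O(\ell\Psi)$.

(iv) Otherwise there is a sequence with $\ell\to\infty$, $\|y\|=1$ and $\|Ly\|\to0$. The identity
\[
\|\nabla y\|^2+\|y\|^2=\int_Bh'(u)|y|^2-\langle Ly,y\rangle
\]
bounds $\|\nabla y\|$ and keeps $\|y\|_{L^2(B)}$ away from zero. A subsequence converges weakly to a nonzero element of $\ker(\Delta+g'(U))$ that is orthogonal to all $\partial_XU$. This contradicts Theorem \ref{spot}(ii).
\end{proof}

\subsection{Distribution of eigenvalues of \eqref{ev}}

To make $f_v$ strictly positive in Theorem \ref{main2}, we allow $b$ to be replaced by $b_\ep=b+\ep$. This does not change $u$.

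\begin{theo}\label{bloch}
There are $\ell_0$ and $\ep_0>0$ with the following property. Let $\ell\ge\ell_0$, $0\le\ep\le\ep_0$, and let $\vartheta$ be admissible. Consider \eqref{ev} with $b_\ep$, restricted to $\int_Q(p+q)=0$ if $\theta=0$. If $\delta\ne0$, there is no eigenvalue in
\begin{equation}\label{region}
\re\lambda\ge-\Psi^2|\theta|^2 .
\end{equation}
If $\delta=0$, the only eigenvalue in this region is $0$, and its generalized eigenspace is spanned by $(\partial_iu,0)$, $1\le i\le n$.
\end{theo}

\begin{proof}
It suffices to prove the assertions for all late terms of an arbitrary sequence with $\ell\to\infty$ and $\ep\to0$. Let $(p,q)$ be an eigenfunction with $\lambda$ in \eqref{region}. We write $b_\ep$ for $b_\ep(u)$.

Since $|\xi|\ge|\theta|$, we have
\[
|\lambda+D|\xi|^2|\ge\max\{|\lambda|/3,\ D|\xi|^2/2\}\qquad\text{on }\Xi .
\]
Define Fourier multipliers $G$ and $T$ by the symbols $(\lambda+D|\xi|^2)^{-1}$ and $\lambda(\lambda+D|\xi|^2)^{-1}$ for $\xi\ne0$. At $\xi=0$ we give them the values $0$ and $1$, respectively. Then $\|T\|\le3$, and the eigenvalue problem reads
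\begin{equation}\label{red}
q=-Tp,\qquad Lp=\lambda p+b_\ep Tp .
\end{equation}

\emph{Step 1: $\lambda\to0$.} Normalize $\|p\|=1$ and test \eqref{red} with $p$. We find that $\lambda$ and $\|\nabla p\|$ are bounded, and that $\|p\|_{L^2(B)}\ge c$. Also $\|q\|\le3$. Along any subsequence, a further subsequence converges to an $L^2(\R^n)$ solution of \eqref{ev} at $U$, with $p\ne0$ and $\re\lambda\ge0$. By Theorem \ref{spot}(i), $\lambda\to0$.

\emph{Step 2: estimates for the conserved field.} Let $\kappa>0$. On frequencies $|\xi|>\kappa$, the operator $T$ has norm at most $C|\lambda|/\kappa^2$. On frequencies $|\xi|\le\kappa$, the Cauchy--Schwarz inequality bounds its norm from $L^2$ to $L^\infty$ by $C(\kappa+1/\ell)^{n/2}$. Since $b(u)$ is bounded and supported in $B$, and $\ep\to0$, it follows that
\begin{equation}\label{bT}
\|b_\ep T\|\to0 .
\end{equation}

Let $|X|=1$ and $\phi=\phi_X$. By Lemma \ref{modes}(iii), $\phi$ and $b_\ep\phi$ have no zero frequency, and
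\[
\|G\phi\|+\|G^*(b_\ep\phi)\|\le C\Sigma,\qquad
\Sigma^2:=\frac1{|Q|}\sum_{\xi\in\Xi\setminus\{0\}}\frac{|\xi|^2(1+|\xi|)^{-2n-4}}{(|\lambda|+|\xi|^2)^2}.
\]
The quantity $\Sigma$ need not be bounded. However, $|\lambda||\xi|^2/(|\lambda|+|\xi|^2)^2\le\min\{1,|\lambda|/|\xi|^2\}$, and \eqref{adm} gives $\delta\Sigma\le C\ell^2$. Hence
\begin{equation}\label{Sig}
|\lambda|\Sigma^2\to0,\qquad\tau\Sigma\to0 .
\end{equation}

The inner product $\langle G\phi,b_\ep\phi\rangle$ is a Riemann sum. By Lemma \ref{modes}(iii), its summand is bounded by $C(1+|\xi|)^{-2n-4}$. It converges locally uniformly for $\xi\ne0$. As $U$ is radial, the limit of the sum is
\[
\int_{\R^n}\frac{|X\cdot\xi|^2}{D|\xi|^2}\,\hat U\,\overline{\widehat{\mathcal B(U)}}\,\frac{d\xi}{(2\pi)^n}=\frac1{nD}\int_{\R^n}U\mathcal B(U)\,dx .
\]
Therefore
\begin{equation}\label{mob}
\|\phi\|^2+\langle G\phi,b_\ep\phi\rangle\to M .
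\end{equation}

\emph{Step 3: reduction.} Write $p=\phi+y$, where $\phi=\phi_X$ and $y$ is orthogonal to all translation modes. By \eqref{red},
\[
Ly=\lambda y+b_\ep Ty+\lambda\phi+\lambda b_\ep G\phi-L\phi .
\]
Lemma \ref{modes}(i),(iv) and \eqref{bT} give
\begin{equation}\label{y}
\|y\|\le C|X|\{|\lambda|(1+\Sigma)+\tau\}.
\end{equation}
Thus $X\ne0$, and we renormalize so that $|X|=1$. Testing \eqref{red} with $\phi$, we get
\[
E+\langle y,L\phi\rangle=\lambda\big\{\|\phi\|^2+\langle G\phi,b_\ep\phi\rangle+\langle y,G^*(b_\ep\phi)\rangle\big\}.
\]
By \eqref{Sig} and \eqref{y}, the last inner product tends to zero, and $|\langle y,L\phi\rangle|\le C\tau^2+o(1)|\lambda|$. With \eqref{mob} we conclude that
\begin{equation}\label{disp}
E+O(\Psi^2\delta^2)=\lambda\,(M+o(1)).
\end{equation}

If $\delta\ne0$, Lemma \ref{modes}(ii) gives $\lambda=(1+o(1))E/M$, and so $\re\lambda\le-c\ell^{-2/3}\Psi\delta^2$. By \eqref{adm}, this contradicts \eqref{region}. If $\delta=0$, then $E=\tau=0$. Now \eqref{disp} gives $\lambda=0$, and \eqref{y} gives $(p,q)=(\partial_Xu,0)$.

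\emph{Step 4: no Jordan chain.} Let $\delta=0$. A generalized eigenfunction over $\phi=\partial_Xu$, $|X|=1$, would satisfy $Lp+b_\ep q=\phi$ and $D\Delta q=\phi$. Then $q=-G\phi$ up to the zero frequency, where $G$ is taken at $\lambda=0$. Testing the first equation with $\phi$ gives $\|\phi\|^2+\langle G\phi,b_\ep\phi\rangle=0$. This contradicts \eqref{mob}.
\end{proof}

\subsection{Proof of the main theorems}\label{S4.3}

We use the generalized principle of linearized stability \cite[Theorem 2.1]{PSZ}. It applies to an equilibrium of a parabolic problem that lies on a finite-dimensional $C^1$ manifold of equilibria, under three conditions: the tangent space equals the kernel of the linearization, the eigenvalue $0$ is semisimple, and the rest of the spectrum lies in the open left half-plane. Then the equilibrium is stable, and nearby solutions converge exponentially to a point of the manifold. We apply this to perturbations of zero mass in $L^r$, $r>n+2$, with the translates as the manifold. Parabolic smoothing gives the statement in the supremum norm.

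Let $\LL'\subset\LL$ have finite index, and suppose that $\chi=1$ on $\LL'$. Functions on $\R^n/\ell\LL'$ split into finitely many Bloch classes, namely those with $e^{i\vartheta\cdot j}=1$ on $\LL'$. Exactly one class has $\delta=0$, and only the class $\theta=0$ carries mass. Theorem \ref{bloch} therefore shows:
\begin{equation}\label{tor}
\text{if all these $\vartheta$ are admissible, then $u$ is stable on $\R^n/\ell\LL'$.}
\end{equation}

The next lemma is proved in the appendix.

\begin{lemma}\label{open}
In setting {\rm(A)}, fix $\ell\ge\ell_0$ and $\ep=0$. Let $\tilde f$ be smooth and sufficiently $C^1$-close to $f$ near the range of the solution. Then \eqref{sys} with $\tilde f$ has a nearby $\ell\LL$-periodic stationary solution, even in each variable, that is diffusively stable. Its neutral modes of zero mass are the translations.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
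Take setting (A) with $\ep=0$. For $\theta\ne0$, Theorem \ref{bloch} gives the required spectral bound. For $\theta=0$, the subspace of zero mass is invariant and has codimension one, and the linearization acts as zero on the quotient. So the eigenvalue $0$ has algebraic multiplicity $n+1$.

By Lemma \ref{modes}(iv), $L$ is invertible on even periodic functions. Hence the kernel contains $(-L^{-1}b(u),1)$ in addition to the $n$ translations, and $0$ is semisimple. This additional mode has nonzero mass, by Theorem \ref{bloch}. We have proved (i).

Stability on tori is \eqref{tor}. A solution in the box extends by reflection to the torus with periods $2S_ie_i$, and the extension is even in each variable. This symmetry class contains no translation mode. Its zero-mass spectrum therefore lies in the open left half-plane, and (ii) follows. The same arguments apply to the solution of Lemma \ref{open}.

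The solutions $(u,-u/D)$ are bounded uniformly in $\ell$. Replacing $f$ by $f(u-\bar u,v-\bar v)$ with large $\bar u$ and $\bar v$ makes them positive. Finally, we may approximate $f/(uv)$ in $C^1$ by a polynomial $P$ near their range. Each monomial of $uvP$ is the mass-action rate of a reaction that converts one molecule of one species into the other. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take setting (B) with $\ep=\ep_0$. Given a large $S$, let $\mu$ be the largest odd integer with $N:=\mu^2+1\le S^{2/7}$. Put $\ell=S/\sqrt N$. Then $\ell\to\infty$ as $S\to\infty$, and $N\le\ell^{1/3}$.

Let $\LL'$ be generated by $(\mu,1)$ and $(-1,\mu)$. Then $\chi=1$ on $\LL'$, and $\R^2/\ell\LL'$ is a square torus of side $S$. The numbers $z_i=e^{i\vartheta_i}$ that occur on it satisfy
\[
z_2=z_1^{-\mu},\qquad z_1=z_2^{\mu}.
\]
They are $N$-th roots of unity. Since $\mu$ is odd, one of them equals $-1$ only if both do. Thus all $\vartheta$ are admissible, and $u$ is stable by \eqref{tor}. It has $N/2$ peaks and $N/2$ troughs. Since $N\sim S^{2/7}$, the bound $S^{1/4}$ holds for large $S$, also after undoing the rescaling of $x$.

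It remains to put $f$ in the stated form. Choose $\bar u$ so that $\bar u+u$ stays in a compact interval $\mathcal I\subset(0,\infty)$ for all $\ell$. With $a(u)=Db_{\ep_0}(u-\bar u)/(D-1)\ge\ep_0$, formula \eqref{f} gives
\[
f(u-\bar u,v-\bar v)=a(u)v-\big\{a(u)\bar v-a(u)(u-\bar u)/D-g(u-\bar u)\big\}.
\]
For large $\bar v$, the solution is positive and the expression in braces is positive near $\mathcal I$. We define $e(u)u$ to be this expression there, and extend $e$ as a smooth positive function.
\end{proof}

\appendix
\section{Proof of Lemma \ref{open}}

Put $\tilde g(u)=\tilde f(u,-u/D)$ and $\tilde b(u)=(1-1/D)\tilde f_v(u,-u/D)$. Stationary solutions with $w=0$ and their linearizations are given by \eqref{stat} and \eqref{ev} with $\tilde g$ and $\tilde b$.

Since $L$ is invertible on periodic functions that are even in each variable, the implicit function theorem gives a solution $\tilde u$ with these symmetries. As $\tilde f\to f$ in $C^1$, the coefficients $\tilde g'(\tilde u)$ and $\tilde b(\tilde u)$ converge uniformly. The kernel at $\theta=0$ contains the translations $(\partial_i\tilde u,0)$ and the vector $(-\tilde L^{-1}\tilde b(\tilde u),1)$. The latter has nonzero mass by continuity.

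Conjugate the linearized operator by $e^{i\theta\cdot x}$, so that it acts on periodic functions. We obtain a uniformly sectorial family with compact resolvent that is analytic in $\theta$. Passing from $f$ to $\tilde f$ adds a small bounded operator. Fix a small $\theta_0>0$. By perturbation theory, if $\tilde f$ is close to $f$, all eigenvalues have real part at most $-c$, except for a group of $n+1$ eigenvalues near $0$ when $|\theta|\le\theta_0$.

On the spectral subspace of this group we use the coordinates
\[
\int_Qp\,\partial_iu\,dx\quad(1\le i\le n),\qquad\int_Q(p+q)\,dx .
\]
The operator becomes a matrix $\tilde A(\theta)$ with blocks of sizes $n$ and $1$. This matrix is analytic in $\theta$, and it converges with its derivatives as $\tilde f\to f$. It has three structural properties.
\begin{itemize}
\item $\tilde A(0)=0$, because the kernel has dimension $n+1$.
\item The reflection $x\mapsto-x$ reverses $\theta$ and the first $n$ coordinates. Hence the diagonal blocks are even in $\theta$, and the off-diagonal blocks are odd.
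\item The last coordinate of the image of $(p,q)$ is $-D|\theta|^2\int_Qq\,dx$. Hence the last row is $O(|\theta|^2)$, and its odd part, the lower left block, is $O(|\theta|^3)$.
\end{itemize}
Consequently, with $\mathcal S=\operatorname{diag}(1,\dots,1,|\theta|)$,
\[
\mathcal S^{-1}\tilde A(\theta)\mathcal S=|\theta|^2\big\{\tilde A_2(\theta/|\theta|)+O(|\theta|)\big\}
\]
uniformly in $\tilde f$. The matrix $\tilde A_2$ is continuous on the unit sphere and converges uniformly to the corresponding matrix $A_2$ for $f$. By Theorem \ref{bloch}, the eigenvalues of $A_2$ have real parts at most $-\Psi^2$. If $\theta_0$ is small and $\tilde f$ is close to $f$, the eigenvalues of $\tilde A(\theta)$ therefore satisfy $\re\lambda\le-\frac12\Psi^2|\theta|^2$. This proves the lemma. \qed

\end{document}
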